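\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of Nebe's theorem on\\[4pt]
radical idealizers of symmetric orders}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
{\small\noindent{\sc Abstract}:
Let $\Lambda$ be an indecomposable symmetric order that is not maximal, and let
$\Gamma$ be the idealizer of its radical. Nebe proved that
$\Gamma=J(\Lambda)^{\#}$, and that either $J(\Gamma)=J(\Lambda)$ and $\Gamma$ is
hereditary, or $J(\Gamma)$ is self-dual and has idealizer $(J(\Gamma)^2)^{\#}$.
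We derive both statements from the cyclic symmetry of the trace and Nakayama's
lemma. The conductor formula for hereditary orders and the later terms of the
radical idealizer chain are not needed.\par}

\section{Introduction}

We work over a discrete valuation ring $R$ with prime element $\pi$ and quotient
field $K$, inside a separable $K$-algebra $\A$ of finite dimension.
For an $R$-order $\Lambda$ in $\A$, the elements that multiply the Jacobson
radical $J(\Lambda)$ into itself from both sides form an over-order
$\Id(J(\Lambda))$. Repeating this construction gives the
\emph{radical idealizer chain} of $\Lambda$, which becomes stationary at a
hereditary order.

Suppose that $\Lambda$ is \emph{symmetric}, that is, equal to its dual
$\Lambda^{\#}$ for some trace form. Then the first two steps of the chain can be
read off from the form. This is the main result of Nebe
\cite[Theorems 5.1 and 6.4]{Neb}. For indecomposable, non-maximal $\Lambda$ it
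says that $\Gamma:=\Id(J(\Lambda))$ is the dual of $J(\Lambda)$, and that
$J(\Gamma)$ is either equal to $J(\Lambda)$ or self-dual.
Nebe first treats orders with a unique maximal ideal. For the general case she
uses Jacobinski's formula \cite{Jac} for the conductor of a hereditary order,
which involves differents and Schur indices. For the second step she also follows
the whole chain by induction up to its hereditary end.
The first step can alternatively be obtained from the rejection lemma of Drozd and
Kirichenko \cite{DK} and an analysis of the indecomposable projective lattices of
a Gorenstein order, see \cite[Lemma 3.11 and Corollary 3.12]{Dro}.
For the second step we know of no proof other than Nebe's.

Here the two steps are proved in Theorems \ref{first} and \ref{second} by one
method. The alternative to be decided is encoded in an idempotent $e\in\Lambda$.
Rotating factors under the trace shows that $e\Lambda(1-e)\subseteq J(\Lambda)^2$,
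and in an indecomposable order this leaves only $e=0$ and $e=1$.
Apart from basic properties of the radical, the only result we quote is the
textbook criterion for an order to be hereditary. It serves only to translate
the equation $\Id(J(\Gamma))=\Gamma$ into the word ``hereditary''.
The last section recovers Nebe's index formula for $p$-groups. Her results on
Brauer trees and on Abelian groups are separate applications and are not treated.

Several ingredients are known, and we include their short proofs.
Lemma \ref{dual} is essentially \cite[Lemma 3.1 and Proposition 3.2]{Neb}.
Lemma \ref{split} is a form of the fact that an indecomposable algebra has a
connected quiver. The idempotent $f$ of Section \ref{secsecond} is the one of
\cite[Notation 5.5]{Neb}, defined in a different way, and \eqref{morita} is an
instance of the invariance of the radical under Morita contexts \cite{Ami}.
What is new, as far as we know, is the direct proof of the two inclusions
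in $J(\Lambda)^2$.

\section{Radicals and dual lattices}

Ideals are two-sided unless stated otherwise. A product of subsets of $\A$ means
the $R$-span of the products of their elements. For a full $R$-lattice $L$ in $\A$
put
$$O_l(L):=\{a\in\A\mid aL\subseteq L\},\qquad O_r(L):=\{a\in\A\mid La\subseteq L\}$$
and $\Id(L):=O_l(L)\cap O_r(L)$.

If $\Omega$ is an $R$-order, then $\Omega/J(\Omega)$ is a semi-simple
$R/\pi R$-algebra. An ideal $X$ of $\Omega$ lies in $J(\Omega)$ if and only if it
is \emph{pro-nilpotent}, meaning that $X^n\subseteq\pi\Omega$ for some $n$.
In particular $\bigcap_n J(\Omega)^n=0$. The criterion mentioned in the
introduction is the following. Both of its conditions are unaffected by completing $R$.

\begin{theorem}[{\cite[Theorems 39.11 and 39.14]{Rei}}]\label{hered}
An $R$-order $\Omega$ in $\A$ is hereditary if and only if $O_l(J(\Omega))=\Omega$.
\end{theorem}

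Fix a non-degenerate, symmetric, associative bilinear form on $\A$. It can be
written as $(a,b)\mapsto\tau(ab)$, where $\tau:\A\to K$ is linear and
$\tau(ab)=\tau(ba)$. The \emph{dual} of a full lattice $L$ is
$L^{\#}:=\{a\in\A\mid\tau(aL)\subseteq R\}$.
Dualizing reverses inclusions, interchanges sums and intersections, and satisfies
$L^{\#\#}=L$. We shall therefore test inclusions by the rule
$$X\subseteq L\quad\Longleftrightarrow\quad\tau(XL^{\#})\subseteq R,$$
and rotate the factors under $\tau$ cyclically.

\begin{lemma}\label{dual}
Let $L$ be a full lattice in $\A$.
\begin{itemize}
\item[(i)] $O_l(L)=(LL^{\#})^{\#}$ and $O_r(L)=(L^{\#}L)^{\#}$.
\item[(ii)] If $L$ is a bimodule over an order $\Omega$, then so is $L^{\#}$, and
both $LL^{\#}$ and $L^{\#}L$ lie in $\Omega^{\#}$.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusion $aL\subseteq L$ means $\tau(aLL^{\#})\subseteq R$, and
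$La\subseteq L$ means $\tau(aL^{\#}L)\subseteq R$. This is (i).
In (ii) we have $\tau(\Omega LL^{\#})\subseteq R$ and
$\tau(\Omega L^{\#}L)\subseteq R$. Rotating these gives all the assertions.
\end{proof}

\section{Indecomposable symmetric orders}

\begin{notation}\label{nota}
From now on $\Lambda=\Lambda^{\#}$ is a symmetric $R$-order in $\A$ that is
indecomposable as a ring, and $J:=J(\Lambda)$. We assume that the central
idempotents of $\Lambda/J$ lift to idempotents of $\Lambda$.
\end{notation}

Such lifts always exist if $R$ is complete. They are used without comment in
\cite{Neb}, and Remark \ref{lift} shows that the assumption cannot simply be omitted.

\begin{lemma}\label{split}
If $e\in\Lambda$ is an idempotent with $e\Lambda(1-e)\subseteq J^2$, then $e=0$ or $e=1$.
\end{lemma}

\begin{proof}
Put $f:=1-e$ and $X:=e\Lambda f$. Then
$$X\subseteq eJ^2f\subseteq eJeJf+eJfJf\subseteq JX+XJ .$$
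By induction $X\subseteq J^n$ for all $n$, so $e\A f=0$.
Hence $\tau(f\A e\cdot\A)=\tau(\A\cdot e\A f)=0$, which gives $f\A e=0$.
Thus $e$ is central, and $\Lambda$ is indecomposable.
\end{proof}

\section{The first idealizer}

\begin{theorem}\label{first}
If $\Lambda$ is not a maximal order, then
$$\Id(J)=O_l(J)=O_r(J)=J^{\#}.$$
\end{theorem}

\begin{proof}
By Lemma \ref{dual}(ii), $JJ^{\#}$ and $J^{\#}J$ are ideals of $\Lambda$. They
contain $J$ because $1\in J^{\#}$. Since
$\tau(JJ^{\#}\cdot J^{\#})=\tau(J^{\#}J\cdot J^{\#})$, if one of them equals $J$
then so does the other, and the theorem follows from Lemma \ref{dual}(i).
So we assume $JJ^{\#}\neq J$ and show that $\Lambda$ is maximal.

Choose an idempotent $e\in JJ^{\#}$ that lifts a central primitive idempotent of
$\Lambda/J$. Put $f:=1-e$ and $X:=e\Lambda f\subseteq J$.
Then $J^{\#}X\subseteq\Lambda$. Moreover $fJ^{\#}e\subseteq\Lambda$, because
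$\tau(fJ^{\#}e\cdot\Lambda)=\tau(J^{\#}X)\subseteq R$. Therefore
$$J^{\#}X\subseteq e(J^{\#}X)f+(fJ^{\#}e)X\subseteq e\Lambda f+\Lambda X\subseteq J,$$
and so $X=eX\subseteq JJ^{\#}X\subseteq J^2$.
Lemma \ref{split} gives $e=1$. Thus $JJ^{\#}=\Lambda$, and $J$ is the only maximal
ideal of $\Lambda$.

If $\Omega\supsetneq\Lambda$ were an order, then $\Omega^{\#}$ would be a proper
ideal of $\Lambda$. Hence $\Omega^{\#}\subseteq J$, that is, $J^{\#}\subseteq\Omega$.
But then $\Omega=JJ^{\#}\Omega\subseteq J\Omega$, against Nakayama's lemma.
\end{proof}

As $J^{\#}\neq\Lambda$, Theorems \ref{hered} and \ref{first} also give Jacobinski's
result that $\Lambda$ can be hereditary only if it is maximal
(cf.\ \cite[Theorem 4.6]{Neb}).

\section{The second idealizer}\label{secsecond}

\begin{theorem}\label{second}
Suppose that $\Lambda$ is not maximal. Put $\Gamma:=\Id(J)$, $N:=J(\Gamma)$ and
$\Delta:=\Id(N)$. Then exactly one of the following holds.
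\begin{itemize}
\item[(a)] $N=J$, and $\Gamma=\Delta$ is hereditary.
\item[(b)] $N=N^{\#}$, $\ \Gamma=\Lambda+N$, $\ \Gamma/N\cong\Lambda/J$ and
$\Delta=(N^2)^{\#}$.
\end{itemize}
In both cases $\Delta=O_l(N)=O_r(N)$.
\end{theorem}

\begin{proof}
By Theorem \ref{first} we have $\Gamma=J^{\#}$ and $\Gamma^{\#}=J$.
The ideal $J$ of $\Gamma$ and the ideal $\Lambda\cap N$ of $\Lambda$ are
pro-nilpotent. So $\Lambda\cap N=J$, and dually
\begin{equation}\label{sum}
\Lambda+N^{\#}=\Gamma .
\end{equation}
Thus $N^{\#}$ is an ideal of $\Gamma$ containing $\Gamma^{\#}=J$, and
$\Gamma/N^{\#}$ is a quotient of $\Lambda/J$. This quotient is semi-simple, whence
$N\subseteq N^{\#}$.

Consider the ideal $I:=\Lambda\cap N^{\#}\supseteq J$ of $\Lambda$.
Let $f\in I$ be an idempotent that lifts the identity element of $I/J$, and put
$e:=1-f$. Then $eI$, $Ie$ and $f\Lambda e$ lie in $J$. We claim that
\begin{equation}\label{ef}
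fN\subseteq J\qquad\text{and}\qquad N^{\#}e\subseteq N .
\end{equation}
The first inclusion holds because $fN\subseteq N^{\#}N\subseteq\Gamma^{\#}$.
For the second, $\tau(\Gamma eI)\subseteq\tau(\Gamma J)\subseteq R$ shows that
$\Gamma e\subseteq I^{\#}=\Lambda+N$. Hence
$N^{\#}e\subseteq N^{\#}\cap(\Lambda+N)=I+N$, and multiplying on the right by $e$
gives $N^{\#}e\subseteq J+N=N$.

We now show that $f\Lambda e\subseteq J^2$. The $\Gamma$-bimodule
$Y:=(J^2)^{\#}$ satisfies $JY\subseteq\Gamma$ and $YJ\subseteq\Gamma$, since
$\tau(J^2Y)\subseteq R$. So $JNY$ is an ideal of $\Gamma$ with
$(JNY)^n\subseteq JN^nY\subseteq\pi\Gamma$ for large $n$, and therefore
\begin{equation}\label{morita}
JNY\subseteq N .
\end{equation}
This says that $\tau(JNY\cdot N^{\#})=\tau(YN^{\#}J\cdot N)$ lies in $R$, that is,
$YN^{\#}J\subseteq N^{\#}$. As $f\in N^{\#}$, we get from \eqref{ef}
$$YfJe\subseteq N^{\#}e\subseteq N .$$
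The right ideal $Z:=fJeY$ of $\Gamma$ therefore satisfies
$$Z^2\subseteq J\,(YfJe)\,Y\subseteq JNY\subseteq N .$$
Since $\Gamma/N$ is semi-simple, $Z\subseteq N$. By \eqref{ef} it follows that
$Z=fZ\subseteq J$. In particular $\tau(fJe\cdot Y)\subseteq R$, which means
$f\Lambda e=fJe\subseteq Y^{\#}=J^2$.

By Lemma \ref{split}, either $f=1$ or $e=1$.
If $f=1$, then $N=J$ by \eqref{ef}. Hence $O_l(N)=O_r(N)=\Gamma$ by
Theorem \ref{first}, and $\Gamma$ is hereditary by Theorem \ref{hered}.
If $e=1$, then $N^{\#}=N$ by \eqref{ef}. Now \eqref{sum} reads
$\Gamma=\Lambda+N$, so $\Gamma/N\cong\Lambda/J$, and Lemma \ref{dual}(i) gives
$O_l(N)=O_r(N)=(N^2)^{\#}$. The two cases exclude each other because
$\Gamma\neq\Lambda$.
\end{proof}

\begin{rem}\label{lift}
Radicals, duals, idealizers, maximality and heredity are compatible with
completion. So both theorems hold over an arbitrary $R$, without the lifting
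assumption, as soon as the completion of $\Lambda$ is indecomposable.

It is not enough that $\Lambda$ itself be indecomposable. Take $R=\Z_{(2)}$ and
$\Lambda=R[\theta]$, where $\theta$ is a root of the irreducible polynomial
$x^3-x^2+4$. This domain is symmetric for the form $\tau$ that gives the coefficient
of $\theta^2$. It is not maximal, because $(\theta^2-\theta)/2$ is a root of
$x^3-x-2$. Here $J=(2,\theta^2-\theta)$, so $\theta^2/2\in J^{\#}$.
But $\theta^2/2$ is not integral, since $x^3-x^2+4$ has a root in $1+2\Z_2$.
Thus $J^{\#}$ is not an order.
\end{rem}

\section{Group rings of $p$-groups}

As an illustration we recover \cite[Corollary 8.2]{Neb}. Let $G$ be a finite
$p$-group, let $\Lambda=\Z_pG$, and let $\tau$ give the coefficient of $1\in G$.
Then $\Lambda$ is local and symmetric, and $J=p\Z_p\oplus\mathfrak a$, where
$\mathfrak a$ is the augmentation ideal.

\begin{cor}
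If $|G|\geq p^2$, then case {\rm (b)} of Theorem \ref{second} holds,
$\Delta=(J^2)^{\#}$, and $[\Delta:\Lambda]=p^2\,|G/G'G^p|$.
\end{cor}

\begin{proof}
Put $s:=\sum_{g\in G}g$ and $t:=s/p$. Then $J^{\#}=\Lambda+\Z_pt$. This is an
order, as $t^2=(|G|/p)\,t$, so $\Lambda$ is not maximal and $\Gamma=J^{\#}$.
The ideal $\Z_pt$ of $\Gamma$ is pro-nilpotent and is not contained in $\Lambda$.
So we are in case (b), with $N=J+\Z_pt$ and $N^2=J^2+\Z_ps$.

We have $J^2=p^2\Z_p\oplus(p\mathfrak a+\mathfrak a^2)$, and $g\mapsto g-1$ induces
the usual isomorphism
$V:=G/G'G^p\cong\mathfrak a/(p\mathfrak a+\mathfrak a^2)$.
The product of all elements of $G$ has trivial image in $V$, since either $p$
divides $|G'G^p|$ or $G=V$ is elementary Abelian of rank at least $2$.
Hence $s=|G|+\sum_g(g-1)\in J^2$. So $N^2=J^2$ and
$[\Delta:\Lambda]=[\Lambda:J^2]=p^2|V|$.
\end{proof}

\begin{thebibliography}{Ami}

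\bibitem[Ami]{Ami}
S.~A. Amitsur, Rings of quotients and Morita contexts.
J. Algebra 17 (1971), 273--298.

\bibitem[Dro]{Dro}
Yu.~A. Drozd, Rejection lemma and almost split sequences.
Ukrainian Math. J. 73 (2021), no.~6. Numbering as in arXiv:2004.01911.

\bibitem[DK]{DK}
Yu.~A. Drozd and V.~V. Kirichenko, On quasi-Bass orders.
Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 328--370.

\bibitem[Jac]{Jac}
H. Jacobinski, Maximalordnungen und erbliche Ordnungen.
Vorlesungen aus dem Fachbereich Mathematik der Universit\"at Essen, Heft 6, 1981.

\bibitem[Neb]{Neb}
G. Nebe, On the radical idealizer chain of symmetric orders.
J. Algebra 283 (2005), 622--638. Numbering as in arXiv:math/0310191.

\bibitem[Rei]{Rei}
I. Reiner, Maximal Orders. Academic Press, 1975.

\end{thebibliography}

\end{document}
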